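\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\HU}{\CH^{(0)}}
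\newcommand{\FU}{\CF^{(0)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\capa}{\operatorname{cap}}

\title[F{\o}lner sequences and almost finiteness in measure]{F{\o}lner sequences and almost finiteness in measure for ample \'{e}tale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A22, 37B05, 37A20}

\begin{document}

\begin{abstract}
Ma proved that an ample groupoid on a compact space is almost finite in measure if it has a good F{\o}lner sequence of $1$-controlled height. We replace this hypothesis by a necessary and sufficient one. In particular, any bounded control of the heights suffices, whereas control tending to infinity does not, however slowly it grows. For groupoids with infinite orbits we upgrade the quasi-tilings to bounded F{\o}lner tilings whose remainder is closed and null for all invariant measures. Finally, we prove that this remainder cannot be removed. Every minimal second countable groupoid on the Cantor set with an invariant measure has the same equidecomposable clopen sets as a minimal principal groupoid which is almost finite in measure. Consequently, almost finiteness in measure does not imply almost finiteness, even for minimal principal uniquely ergodic groupoids.
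\end{abstract}
\maketitle

\section{Introduction}
In \cite{Ma}, Ma used the fiberwise amenability of \cite{MW} to define F{\o}lner sequences for ample groupoids and to prove a groupoid form of the Ornstein--Weiss quasi-tiling theorem. Following Kerr and Szab\'o \cite{KS}, its conclusion is called \emph{almost finiteness in measure}. It asks for compact open castles with arbitrarily good F{\o}lner fibers whose remainder is small for all invariant probability measures. If the remainder can be taken empty, the groupoid is \emph{almost finite} in the sense of Matui \cite{Matui}. Throughout, $\CG$ is a $\sigma$-compact locally compact Hausdorff ample \'etale groupoid with compact unit space $X$, and $M(\CG)$ is its set of invariant probability measures. The other terms are recalled in Section~\ref{sec:prelim}.

\begin{description}
\item[Fact] (\cite[Theorem A]{Ma}) Let $M\in\N$ and $\epsilon_n\searrow0$. If $\CG$ has a F{\o}lner sequence $\{S_n\}$ in which each $S_n$ is $(M,\epsilon_n)$-good and has $1$-controlled height, then $\CG$ is almost finite in measure.
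\end{description}

Ma asks whether the condition on the height can be dropped, and whether a minimal almost finite groupoid always satisfies the hypothesis of this theorem \cite[Introduction and Remark 4.26]{Ma}.

Later work concerns amenable groupoids and relations. Elek and Tim\'ar \cite{ET1} obtained quasi-tilings, uniform over all invariant measures, for uniformly Borel amenable F{\o}lner graphs. The uniform Connes--Feldman--Weiss theorem of Elliott and Niu \cite{EN} provides them for second countable principal groupoids as soon as the orbit relation is amenable for each invariant measure. Glasner and Liu \cite{GL} proved that free actions of countably infinite amenable groups on the Cantor set are almost finite. Elek and Tim\'ar \cite{ET2} then proved the same for minimal principal topologically amenable second countable groupoids on the Cantor set with an invariant measure. Liu, Ma and Wu \cite{LMW} established comparison for minimal groupoids that are topologically amenable or fiberwise supramenable. Ma's hypothesis does not imply topological amenability, and these results raise a third question: does it already imply almost finiteness, at least for minimal principal groupoids?

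We answer all three questions. For a term $S$ of a F{\o}lner sequence, consider the function
\[w_S(x)=\sum_{\gamma\in S,\ r(\gamma)=x}\frac{1}{|Ss(\gamma)|},\]
which records how heavily the F{\o}lner sets $r(Su)$ cover the point $x$. We call $\{S_n\}$ \emph{non-collapsing} if there is no ergodic $\mu\in M(\CG)$ for which $w_{S_n}\to0$ in $\mu$-measure. Our first result requires neither minimality, principality nor second countability.

\begin{customthm}{A}(Theorem \ref{thm:criterion} and Corollary \ref{cor:bounded})
Suppose $\CG$ admits a F{\o}lner sequence. Then $\CG$ is almost finite in measure if and only if it admits a non-collapsing one. This is the case if each $S_n$ is $(M_n,\epsilon_n)$-good with $N_n$-controlled height, where $\sup_n\epsilon_n<1$, $\liminf_nN_n<\infty$, and the $M_n$ are arbitrary.
\end{customthm}

The next result answers Ma's second question affirmatively and strengthens the conclusion of his theorem. Its assumption on closed invariant sets holds whenever $\CG$ has a F{\o}lner sequence, and also whenever $\CG$ is minimal with $M(\CG)\neq\emptyset$.

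\begin{customthm}{B}(Theorem \ref{thm:tiling})
Suppose all orbits of $\CG$ are infinite and every nonempty closed invariant set carries an invariant probability measure. The following are equivalent.
\begin{enumerate}
\item $\CG$ is almost finite in measure.
\item $\CG$ admits a non-collapsing F{\o}lner sequence.
\item For any $\epsilon_n\in(0,1)$, there is a F{\o}lner sequence in which each $S_n$ is $(1,\epsilon_n)$-good and has $1$-controlled height.
\item For any compact $K\subset\CG$ and $\epsilon>0$, there is a relatively compact open principal subgroupoid $\CH$ such that $\CH u$ is $(K,\epsilon)$-F{\o}lner for every $u\in\HU$, and the closed set $X\setminus\HU$ is null for every $\mu\in M(\CG)$.
\end{enumerate}
\end{customthm}

Borel tilings of a conull set were obtained in \cite{CJKMST} for free actions of amenable groups, and in \cite{ET1} under uniform Borel amenability. In the latter setting, Borel tilings of the whole space are now known \cite{ET2}. In (4) the tiling is topological, one closed remainder serves all invariant measures, and topological amenability is not assumed.

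The answer to Ma's first question is negative, and the condition $\liminf_nN_n<\infty$ in Theorem A is optimal.

\begin{customthm}{C}(Proposition \ref{prop:good} and Example \ref{eg:free})
There is a minimal principal uniquely ergodic groupoid on the Cantor set which is not almost finite in measure, but which, for any positive integers $N_n\to\infty$ and any $\epsilon_n\in(0,1)$, has a F{\o}lner sequence with each $S_n$ being $(1,\epsilon_n)$-good and of $N_n$-controlled height.
\end{customthm}

For the third question, we show that almost finiteness in measure puts no restriction on equidecomposability. Write $A\sim_\CG B$ if the clopen sets $A$ and $B$ are the source and range of a compact open bisection.

\begin{customthm}{D}(Theorem \ref{thm:model})
Let $\CG$ be a minimal second countable groupoid on the Cantor set $X$ with $M(\CG)\ne\emptyset$. There is a minimal principal second countable groupoid $\CG'$ on $X$ which is almost finite in measure and satisfies ${\sim_{\CG'}}={\sim_\CG}$. In particular, $\CG$ and $\CG'$ have the same invariant measures and the same type semigroup.
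\end{customthm}

Minimal actions without comparison were constructed by Boldrini and Prasad \cite{BP} by realizing suitable refinement monoids as type semigroups. We apply Theorem D to an elementary example of this kind.

\begin{customcor}{E}(Corollary \ref{cor:notAF})
There is a minimal principal uniquely ergodic groupoid on the Cantor set which satisfies all the conditions of Theorem B, and hence Ma's hypothesis, but does not have comparison and is not almost finite. For this groupoid the remainder in Theorem B(4) cannot always be taken empty.
\end{customcor}

Thus the almost finiteness theorem of \cite{ET2} fails if topological amenability is replaced by amenability with respect to the invariant measures.

\section{Preliminaries}\label{sec:prelim}
We write $\CG_u=s^{-1}(u)$ and $\CG^u=r^{-1}(u)$, so that $Au=A\cap\CG_u$ for $A\subset\CG$. A compact open bisection $B$ induces a homeomorphism $\pi_B:s(B)\to r(B)$. A \emph{control set} is a compact open $K=K^{-1}\supset X$. Every compact set lies in a control set. For compact $K$ put $\|K\|=\max_u|Ku|$.

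A nonempty finite $F\subset\CG_u$ is \emph{$(K,\epsilon)$-F{\o}lner} if $|KF\setminus F|\le\epsilon|F|$. For a control set $K$, the inner boundary $\partial^-_KF=\{\gamma\in F:K\gamma\not\subset F\}$ satisfies
\begin{equation}\label{eq:bdry}
|\partial_K^-F|\le\|K\|\,|KF\setminus F|,\qquad |KF\setminus F|\le\|K\|\,|\partial^-_KF|.
\end{equation}
So it does not matter which boundary is used. The groupoid is \emph{fiberwise amenable} if $(K,\epsilon)$-F{\o}lner sets exist for all compact $K$ and $\epsilon>0$.

\subsection{Invariant measures}
All measures are regular, and ergodic measures are the extreme points of the compact convex set $M(\CG)$. Put $\capa(A)=\sup_{\mu\in M(\CG)}\mu(A)$, with $\sup\emptyset=0$, and call $A$ \emph{null} if $\capa(A)=0$. We use three standard facts.
\begin{enumerate}[label=(M\arabic*)]
\item For $\mu\in M(\CG)$ and Borel $f\ge0$ on $\CG$, one has $\int\sum_{\gamma\in\CG_u}f(\gamma)\,d\mu(u)=\int\sum_{\gamma\in\CG^x}f(\gamma)\,d\mu(x)$.
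\item A closed set which is null for all ergodic measures is null, by Bauer's maximum principle. If a directed family of clopen sets $Y_\alpha$ decreases to $Y$, then $\capa(Y_\alpha)\to\capa(Y)$, by compactness of $M(\CG)$.
\item If $|KF_n\setminus F_n|/|F_n|\to0$ for all compact $K$, then every cluster point of the measures $|F_n|^{-1}\sum_{\gamma\in F_n}\delta_{r(\gamma)}$ is invariant. Hence, if $f\in C(X,\mathbb R)$ has positive integral for every $\mu\in M(\CG)$, there are a control set $K$ and $\delta>0$ with $\sum_{\gamma\in F}f(r(\gamma))>0$ for all $(K,\delta)$-F{\o}lner sets $F$.
\end{enumerate}

\subsection{Elementary subgroupoids}
An \emph{elementary} subgroupoid is a compact open principal subgroupoid, or equivalently the union of a compact open castle. Its unit space may be smaller than $X$. The orbits of a principal subgroupoid are called its \emph{tiles}. An elementary subgroupoid has a clopen transversal. Therefore, choices made tile by tile from finitely many clopen data can be made in a locally constant way, and we always do so.

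A \emph{section over $X$} is a compact open $P\subset\CG$ which $s$ maps bijectively onto $X$. A clopen set $V$ is \emph{full} if it meets every orbit. By compactness, there is then a section $P$ over $X$ with $V\subset P$ and $r(P)=V$. If $\CH$ is elementary with unit space $V$, then $P^{-1}\CH P$ is elementary with unit space $X$, and each of its tiles contains a tile of $\CH$.

For an open subgroupoid $\CH$ and a control set $K$, put
\[\partial_K\CH=s(K\setminus\CH)=\{x\in X:Kx\not\subset\CH\}.\]
This closed set contains $X\setminus\HU$, and it is clopen if $\CH$ is compact. If $\CH$ is principal and $T=r(\CH u)$ is a finite tile, then $T\cap\partial_K\CH=r(\partial_K^-(\CH u))$.

\begin{defn}(\cite[Definition 4.15]{Ma})
The groupoid $\CG$ is \emph{almost finite in measure} if for any compact $K$ and $\epsilon>0$ there is an elementary subgroupoid $\CH$ such that $\CH u$ is $(K,\epsilon)$-F{\o}lner for all $u\in\HU$ and $\capa(X\setminus\HU)<\epsilon$. It is \emph{almost finite} if one can always take $\HU=X$.
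\end{defn}

\begin{lem}\label{lem:afm}
The following are equivalent, where $K$ ranges over all control sets and $\epsilon$ over $(0,1)$.
\begin{enumerate}
\item $\CG$ is almost finite in measure.
\item There is an elementary $\CH$ with $\capa(X\setminus\HU)<\epsilon$ and $|T\cap\partial_K\CH|\le\epsilon|T|$ for all tiles $T$.
\item There is an elementary $\CH$ with $\capa(\partial_K\CH)<\epsilon$.
\end{enumerate}
In (3) one may assume $\HU=X$.
\end{lem}
\begin{proof}
The equivalence of (1) and (2) follows from \eqref{eq:bdry}. Averaging over tiles by (M1), the groupoid in (2) satisfies $\capa(\partial_K\CH)<2\epsilon$. Adding the missing units does not increase $\partial_K\CH$. Conversely, suppose $\HU=X$ and $\capa(\partial_K\CH)<\epsilon^2$. The tiles violating the inequality in (2) form a clopen set of capacity less than $\epsilon$, and we discard them.
\end{proof}

\begin{lem}\label{lem:rokhlin}
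Suppose all orbits are infinite. Let $n\in\N$ and $\epsilon>0$.
\begin{enumerate}
\item There is an elementary subgroupoid with unit space $X$ whose tiles have at least $n$ points.
\item For any clopen $A$ there is an elementary $\CF$ with $\FU\subset A$ and $\capa(A\setminus\FU)<\epsilon$ whose tiles have exactly $n$ points.
\item There is a control set $K$ such that all $(K,1)$-F{\o}lner sets have at least $n$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
Cover $X$ by the unit spaces of finitely many elementary subgroupoids with tiles of size $n$. Go through them in order, keeping those tiles which miss all tiles kept before. The result $\CH$ has full unit space, and $P^{-1}\CH P$ proves (1). For (2), apply (1) with tiles $T$ of size at least $n/\epsilon$. Divide each $T\cap A$ into sets of size $n$, leaving fewer than $n$ points. For (3), let $K$ be given by (1) with tiles of size at least $2n$. Then $2|F|\ge|KF|\ge2n$.
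\end{proof}

\subsection{F{\o}lner sequences}
We recall \cite[Definitions 4.1, 4.12, 4.23 and 4.25]{Ma}, written in terms of sections. A compact open set $S\supset X$ is \emph{normal} if $r$ is injective on each $Su$. Equivalently, there is a clopen partition $V_1,\dots,V_m$ of $X$ such that each $SV_lS^{-1}$ is elementary, has $V_l$ as a transversal, and has fiber $Su$ at each $u\in V_l$. These are the \emph{multisections} of $S$. A \emph{F{\o}lner sequence} is a sequence of normal sets $S_n$ with
\[|KS_nu\setminus S_nu|/|S_nu|\to0\quad\text{for all compact }K\text{ and all }u\in X.\]

The \emph{height} of a normal set $S$ is $h=\min_u|Su|$. It is \emph{$N$-controlled} if $|Su|\le Nh$ for all $u$. The set $S$ is \emph{$(M,\epsilon)$-good} if it contains pairwise disjoint sections $P_0=X,P_1,\dots,P_{h-1}$ over $X$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $\capa(X\setminus r(P_k))\le\epsilon$ for all $k$;
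\item there is a clopen $L\subset X$ with $\capa(X\setminus L)<\epsilon$ such that each $P_kL$ is a union of $M$ compact open bisections.
\end{enumerate}
In the notation of \cite{Ma}, $P_k=\bigcup_lC^l_{f_l(k),i_l}$ for a sufficiently fine partition $\{V_l\}$.

\section{Non-collapsing F{\o}lner sequences}
In this section we prove Theorem A. In place of the Ornstein--Weiss procedure we use a clopen version of the exhaustion argument of Connes, Feldman and Weiss \cite{CFW}. The construction does not depend on a measure, which is why it is uniform over $M(\CG)$. For related uniformization results, see \cite{ET1,EN}.

\begin{lem}\label{lem:exhaust}
Let $\mathscr E$ be a countable family of elementary subgroupoids. Suppose that for every control set $K$, every $\delta>0$, every ergodic $\mu$ and every closed $Y$ with $\mu(Y)>0$, some tile $T$ of some $\CE\in\mathscr E$ satisfies
\begin{equation}\label{eq:rel}
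|T\cap Y\cap\partial_K\CE|<\delta|T\cap Y|.
\end{equation}
Then $\CG$ is almost finite in measure.
\end{lem}
\begin{proof}
Fix $K$ and $\delta$. List $\mathscr E$ as $\CE_1,\CE_2,\dots$, with each member appearing infinitely often. Put $Y_0=X$. Given the clopen set $Y_{t-1}$, let $W_t$ be the union of the sets $T\cap Y_{t-1}$ over all tiles $T$ of $\CE_t$ that satisfy \eqref{eq:rel} for $Y_{t-1}$. This set is clopen. Put $Y_t=Y_{t-1}\setminus W_t$ and $Y=\bigcap_tY_t$.

Suppose a tile $T$ of some $\CE\in\mathscr E$ satisfies \eqref{eq:rel} for $Y$. Since $T$ is finite, there is a $t$ with $\CE_t=\CE$ and $T\cap Y_{t-1}=T\cap Y$. Then the nonempty set $T\cap Y$ lies in $W_t$, which is absurd. By hypothesis and (M2), $Y$ is null and $\capa(Y_n)<\delta$ for some $n$. Define
\[\CH=\bigsqcup_{t\le n}\CE_t|_{W_t},\qquad \Delta=\bigsqcup_{t\le n}(W_t\cap\partial_K\CE_t).\]
Then $\CH$ is elementary, and averaging over its tiles gives $\capa(\Delta)\le\delta$.

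We claim that $\partial_K\CH\subset Y_n\cup r(K\Delta)$. Let $x\in W_t\setminus r(K\Delta)$ with $t\le n$, let $\gamma\in Kx$, and put $y=r(\gamma)$. Neither $x$ nor $y$ lies in $\Delta$, so $\gamma\in\CE_t$. If $y\in W_{t'}$ for some $t'<t$, then $\gamma^{-1}\in\CE_{t'}$. As $x\in Y_{t'-1}$, this forces $x\in W_{t'}$, a contradiction. Hence $y\in Y_{t-1}$, so $y\in W_t$ and $\gamma\in\CH$. This proves the claim. Thus $\capa(\partial_K\CH)\le(1+\|K\|)\delta$, and Lemma \ref{lem:afm} applies.
\end{proof}

\begin{thm}\label{thm:criterion}
Suppose $\CG$ admits a F{\o}lner sequence. Then $\CG$ is almost finite in measure if and only if it admits a non-collapsing F{\o}lner sequence.
\end{thm}
\begin{proof}
Let $\{S_n\}$ be non-collapsing and write $w_n=w_{S_n}$. We verify Lemma \ref{lem:exhaust} for the family of all multisections of the $S_n$. Fix an ergodic $\mu$. For each control set $K$, dominated convergence gives
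\[b_n(K):=\int\frac{|KS_nu\setminus S_nu|}{|S_nu|}\,d\mu(u)\longrightarrow0.\]
Let $B\subset K$ be a compact open bisection. For $b\in B$ with $s(b)=x$, one has
\[w_n(\pi_Bx)-w_n(x)=\sum_{\gamma\in\CG^x}\frac{1_{S_n}(b\gamma)-1_{S_n}(\gamma)}{|S_ns(\gamma)|}.\]
As $x$ varies, the arrows $\gamma\in\CG_u$ giving a nonzero term number at most $|BS_nu\setminus S_nu|+|B^{-1}S_nu\setminus S_nu|$. By (M1),
\begin{equation}\label{eq:inv}
\int_{s(B)}|w_n\circ\pi_B-w_n|\,d\mu\le2b_n(K)\longrightarrow0.
\end{equation}

Since $w_n$ does not tend to $0$ in measure, we may pass to a subsequence along which $\min(w_n,1)$ converges weakly in $L^2(\mu)$ to some $v$ with $0\le v\le1$ and $\int v\,d\mu>0$. By \eqref{eq:inv}, the measure $v\mu$ is invariant. As $\mu$ is extreme, $v$ is a constant $c>0$.

Now let $Y$ be closed with $\mu(Y)>0$. By (M1),
\[\liminf_n\int\frac{|r(S_nu)\cap Y|}{|S_nu|}\,d\mu(u)=\liminf_n\int_Yw_n\,d\mu\ge c\mu(Y)>0,\]
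whereas $\int|\partial_K^-(S_nu)|/|S_nu|\,d\mu(u)\le\|K\|b_n(K)\to0$. So for any $\delta>0$ there are $n$ and $u$ with $|\partial^-_K(S_nu)|<\delta|r(S_nu)\cap Y|$. The tile $T=r(S_nu)$ of the corresponding multisection satisfies \eqref{eq:rel}.

Conversely, suppose $\CG$ is almost finite in measure, and let $\{S_n'\}$ be any F{\o}lner sequence. Let $K_n$ be increasing control sets exhausting $\CG$. Choose elementary $\CH_n$ with $(K_n,1/n)$-F{\o}lner fibers and $\capa(X\setminus\HU_n)<1/n$. Then $S_n=\CH_n\cup S_n'(X\setminus\HU_n)$ is a F{\o}lner sequence. It is non-collapsing because $w_{S_n}\ge1$ on $\HU_n$.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $\{S_n\}$ be a F{\o}lner sequence in which $S_n$ is $(M_n,\epsilon_n)$-good with $N_n$-controlled height. If $\sup_n\epsilon_n<1$ and $\liminf_nN_n<\infty$, then $\{S_n\}$ is non-collapsing. Hence $\CG$ is almost finite in measure.
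\end{cor}
\begin{proof}
If $S$ has height $h$, is $(M,\epsilon)$-good, and has $N$-controlled height, then
\[\min(w_S,1)\ge\frac1{Nh}\sum_{k<h}1_{r(P_k)}.\]
By (G1), $\int\min(w_S,1)\,d\mu\ge(1-\epsilon)/N$ for all $\mu\in M(\CG)$.
\end{proof}

\section{Tilings outside a closed null set}
In this section we prove Theorem B. As in \cite{CJKMST}, we match the remainder of a quasi-tiling into a small reserve inside the tiles. To obtain an open matching with closed remainder, we arrange that a point, once matched, is never rematched.

\begin{lem}\label{lem:expand}
Let $R,V\subset X$ be clopen, with $V$ full and $2\mu(R)<\mu(V)$ for all $\mu\in M(\CG)$. There is a control set $L$ such that $|LD\cap r^{-1}(V)|\ge2|D|$ for all $u\in X$ and all finite $D\subset\CG_u\cap r^{-1}(R)$.
\end{lem}
\begin{proof}
By (M3), there are a control set $K$ and $\delta>0$ such that $|F\cap r^{-1}(V)|\ge2|F\cap r^{-1}(R)|$ for all $(K,\delta)$-F{\o}lner $F$. Let $P$ be a section over $X$ with range $V$. Choose $n$ with $(1+\delta)^n\ge2\|P^{-1}\|$, and a control set $L\supset K^n\cup PK^n$.

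Let $D$ be nonempty. If some $K^jD$ with $j<n$ is $(K,\delta)$-F{\o}lner, it has at least $2|D|$ elements with range in $V$. Otherwise $|K^nD|\ge(1+\delta)^n|D|$. In that case $PK^nD\subset r^{-1}(V)$ has at least $|K^nD|/\|P^{-1}\|\ge2|D|$ elements.
\end{proof}

\begin{prop}\label{prop:match}
Let $\CG$ be almost finite in measure, and let $R,V$ be as in Lemma \ref{lem:expand}. There is a relatively compact open bisection $B$ with $s(B)\subset R$ and $r(B)\subset V$ such that $R\setminus s(B)$ is null.
\end{prop}
\begin{proof}
Take $L$ from Lemma \ref{lem:expand} and put $N(E)=V\cap r(LE)$ for $E\subset R$. We construct decreasing clopen sets $R_n$ and increasing compact open bisections $B_n\subset L$, starting from $R_0=R$ and $B_0=\emptyset$, such that
\[s(B_n)=R\setminus R_n,\qquad r(B_n)\subset V\setminus N(R_n),\qquad\capa(R_n)<1/n\quad(n\ge1).\]
Then $B=\bigcup_nB_n$ is as required.

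Given stage $n-1$, choose an elementary $\CE$ with unit space $X$ and $\capa(\partial_{L^2}\CE)<1/(2n)$. For a tile $T$ of $\CE$, put
\[R_T=(T\cap R_{n-1})\setminus\partial_L\CE,\qquad V_T=(T\cap N(R_{n-1}))\setminus\partial_{L^2}\CE.\]
Choose $D\subset R_T$ maximizing $|D|-|N(D)\cap V_T|$. The maximum is nonnegative, since $D=\emptyset$ is allowed. For $E\subset R_T\setminus D$, comparing $D$ with $D\cup E$ gives
\[|(N(E)\cap V_T)\setminus N(D)|\ge|E|.\]
By Hall's theorem, $R_T\setminus D$ can be matched into $V_T\setminus N(D)$ by arrows of $L\cap\CE$. Do this in each tile and add these arrows to $B_{n-1}$. Their ranges lie in $N(R_{n-1})$, so the result $B_n$ is a bisection. Put $R_n=R\setminus s(B_n)$.

We check that a newly used point $v\in V_T\setminus N(D)$ is not in $N(R_n)$. Suppose $v=r(\gamma)$ with $\gamma\in Lx$ and $x\in R_{n-1}$. Since $L^2v\subset\CE$, we have $\gamma\in\CE$ and $Lx\subset L^2\gamma\subset\CE$. Thus $x\in R_T$. Also $x\notin D$, so $x$ has just been matched and $x\notin R_n$.

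It remains to estimate $R_n$. Fix $u\in T$ and lift $D$ to $\tilde D\subset\CE u$. Then $L\tilde D\subset\CE u$, and $r$ is injective on $\CE u$. So $N(D)\subset T$, and Lemma \ref{lem:expand} gives
\[2|D|\le|N(D)|\le|N(D)\cap V_T|+|T\cap\partial_{L^2}\CE|\le|D|+|T\cap\partial_{L^2}\CE|.\]
Since $T\cap R_n\subset D\cup\partial_L\CE$, it follows that $|T\cap R_n|\le2|T\cap\partial_{L^2}\CE|$. Averaging over tiles gives $\capa(R_n)<1/n$.
\end{proof}

\begin{thm}\label{thm:tiling}
Suppose all orbits of $\CG$ are infinite and every nonempty closed invariant set carries an invariant probability measure. Then conditions (1)--(4) of Theorem B are equivalent.
\end{thm}
\begin{proof}
Corollary \ref{cor:bounded} gives (3)$\Rightarrow$(2), and Theorem \ref{thm:criterion} gives (2)$\Rightarrow$(1). Note that a clopen set of positive measure for every $\mu\in M(\CG)$ is full, because the complement of its saturation is closed and invariant.

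Assume (1). Fix a control set $K$, $0<\delta<1/2$ and $0<\epsilon<1$. By Lemmas \ref{lem:afm} and \ref{lem:rokhlin}(3), there is an elementary $\CH$ such that $R=X\setminus\HU$ and all tiles $T$ satisfy
\[\capa(R)<\min(\delta/4,\epsilon/2),\qquad|T|\ge1/\delta,\qquad|T\cap\partial_K\CH|\le\delta|T|.\]

(1)$\Rightarrow$(4). Choose a clopen $V\subset\HU$ with $\delta|T|\le|V\cap T|\le2\delta|T|$ for all tiles. Then $\mu(V)>\delta/2>2\mu(R)$ for all $\mu\in M(\CG)$. In particular $V$ is full. Let $B$ be given by Proposition \ref{prop:match}, and put
\[\CH'=(\HU\cup B)^{-1}\CH(\HU\cup B).\]
This is a relatively compact open principal subgroupoid containing $\CH$. The complement of its unit space is the null set $R\setminus s(B)$. Each tile $T'$ of $\CH'$ consists of a tile $T$ of $\CH$ and at most $2\delta|T|$ further points. Hence $|T'\cap\partial_K\CH'|\le3\delta|T'|$, and the fibers of $\CH'$ are $(K,3\|K\|\delta)$-F{\o}lner.

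(1)$\Rightarrow$(3). Let $m=\|\CH\|$ and $h=m!$, so that $h\ge1/\delta$. For $j\le m$, let $D_j$ be a clopen transversal for the tiles of size $j$. By Lemma \ref{lem:rokhlin}(2), group the points of $D_j$ into sets of size $h/j$, except for a set of capacity less than $\epsilon/(2m^2)$. Merge the corresponding tiles of $\CH$ and discard the others. This gives an elementary $\CF$ with $\capa(X\setminus\FU)<\epsilon$, whose tiles $T$ satisfy $|T|=h$ and $|T\cap\partial_K\CF|\le\delta h$.

Choose a compact open bisection $C\subset\CF$ which permutes each tile cyclically. As $\FU$ is full, there is a section $P\supset\FU$ over $X$ with range $\FU$. Put
\[P_0=X,\qquad P_k=C^kP\quad(1\le k<h),\qquad S=\bigsqcup_{k<h}P_k.\]
For $u\in\FU$ we have $Su=\CF u$. For $u\notin\FU$ and $Pu=\{p\}$, we have $Su=\{u\}\cup(\CF p\setminus\{p\})$. So $S$ is normal, $|Su|=h$ for all $u$, and
\[|KSu\setminus Su|\le\|K\|\delta h+\|K\|+1\le3\|K\|\delta h.\]
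Moreover, $P_k\FU$ is a bisection with range $\FU$. So $S$ is $(1,\epsilon)$-good, with $L=\FU$. Letting $K$ exhaust $\CG$ and $\delta\to0$, with $\epsilon=\epsilon_n$, proves (3).

(4)$\Rightarrow$(1). Let $\CH$ be as in (4) for a control set $K$. By \eqref{eq:bdry} and (M1), $\capa(\partial_K\CH)\le\|K\|\epsilon$. The tiles of $\CH$ have bounded size, so every compact open subset of $\CH$ generates an elementary subgroupoid. Thus $\CH$ is a directed union of elementary subgroupoids $\CH_\alpha$. The clopen sets $\partial_K\CH_\alpha$ decrease to $\partial_K\CH$, and we conclude by (M2) and Lemma \ref{lem:afm}.
\end{proof}

\section{Good F{\o}lner sequences with unbounded control}
In this section we prove Theorem C. We first show that, for minimal principal groupoids, goodness alone says nothing beyond fiberwise amenability.

\begin{prop}\label{prop:good}
Let $\CG$ be minimal, principal and fiberwise amenable, with $X$ infinite. For any positive integers $N_n\to\infty$ and any $\epsilon_n\in(0,1)$, there is a F{\o}lner sequence in which $S_n$ is $(1,\epsilon_n)$-good with $N_n$-controlled height.
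\end{prop}
\begin{proof}
Fix a control set $K$ and $0<\delta<1$. We find an $N$ such that, for every $\epsilon\in(0,1)$, there is a $(1,\epsilon)$-good normal set with $N$-controlled height and $(K,\delta)$-F{\o}lner fibers. This suffices: use $S_n=X$ for the initial terms, and then improve $(K,\delta)$ so slowly that $N\le N_n$.

After a right translation, a F{\o}lner set contains a unit. It then extends to a compact open set over a neighborhood of that unit, on which the numbers $|F|$ and $|KF\setminus F|$ are the same for all fibers $F$. So there is a compact open set $F_0$, with nonempty source $U_0\subset F_0$, whose fibers are $(K,\delta)$-F{\o}lner of a common size $h$. All orbits are infinite. By Lemma \ref{lem:rokhlin}(3), there is likewise a set $F_1$ over some $U_1$ whose fibers are $(K,\delta/2)$-F{\o}lner of a common size $h_1\ge2h\|K\|/\delta$. Let $P$ be a section over $X$ with range $U_1$, and put $N=h_1+1$.

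Given $\epsilon$, choose a nonempty clopen $U\subset U_0$ with $\capa(U)<\epsilon/2$. This is possible by (M2), since points are null. By Lemma \ref{lem:rokhlin}(2), there is an elementary $\CF$ with tiles of size $h$ such that $\FU\subset X\setminus U$ and $\capa(X\setminus\FU)<\epsilon$. Put
\[S=F_0U\cup(F_1P\cup\CF\cup X)(X\setminus U).\]
This set is normal because $\CG$ is principal. For $u\notin U$, the set $Su$ is a right translate of a fiber of $F_1$ together with at most $h$ further elements. Hence
\[|KSu\setminus Su|\le\delta h_1/2+h\|K\|\le\delta|Su|,\qquad h\le|Su|\le Nh.\]
So all fibers of $S$ are $(K,\delta)$-F{\o}lner, and its height is $h$ and is $N$-controlled. Over $\FU$, let the $P_k$ be the powers of a bisection which permutes the tiles of $\CF$ cyclically. Elsewhere, choose any $h$ disjoint sections in $S$, starting with the units. Then (G1) and (G2) hold with $M=1$ and $L=\FU$.
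\end{proof}

The next example completes the proof of Theorem C. Finite quotients of free groups are used in a similar spirit in \cite{Willett,AFS}.

\begin{eg}\label{eg:free}
Let $\Gamma$ be the free group on two generators. Choose decreasing normal subgroups $\Gamma_k$ with trivial intersection and finite index at least $2^k$. Put $Q_k=\Gamma/\Gamma_k$ and $A_k=Q_k\sqcup\{*\}$. Let $X=\prod_{k\ge1}A_k$, and let $\mu$ be the product of the uniform measures.

The group $\Gamma$ acts on $\prod_{k\ge n}A_k$ by translating all coordinates that precede the first $*$ and fixing the others. If there is no $*$, all coordinates are translated. This action permutes the cylinders of each length. Let $\CG_n$ be the groupoid of germs of the maps
\[(a,y)\mapsto(b,gy),\qquad a,b\in A_1\times\dots\times A_{n-1},\quad g\in\Gamma.\]
Splitting according to the $n$th coordinate shows that $\CG_n$ is an open subgroupoid of $\CG_{n+1}$. Put $\CG=\bigcup_n\CG_n$.

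Suppose $gy=y$. If $y$ contains no $*$, then $g\in\bigcap_{k\ge n}\Gamma_k$ is trivial. Otherwise $g$ is the identity on the cylinder determined by $y$ up to its first $*$. Hence $\CG$ is principal, and therefore Hausdorff. It contains the tail equivalence relation and preserves $\mu$, so it is minimal with $M(\CG)=\{\mu\}$. If $x_n=*$, then $\CG_nx$ is finite and invariant under $\CG_n$. Every compact set lies in some $\CG_n$, so $\CG$ is fiberwise amenable and Proposition \ref{prop:good} applies.

On the other hand, $Y=\prod_kQ_k$ has positive measure, and $\Gamma$ acts freely on it. Let $K\subset\CG_1$ consist of the units and the germs of the generators and their inverses. Let $T$ be a tile of an elementary $\CH$ with unit space $X$. The Schreier graph of $\Gamma$ induces a finite forest on $T\cap Y$, so at most half of these points have degree $4$ in it. The others lie in $\partial_K\CH$. Thus $\mu(\partial_K\CH)\ge\mu(Y)/2$, and $\CG$ is not almost finite in measure by Lemma \ref{lem:afm}.
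\end{eg}

\section{Equidecomposability and almost finiteness in measure}
In this section we prove Theorem D and Corollary E. Until the end of the proof of Theorem \ref{thm:model}, $\CG$ is minimal and second countable, $X$ is the Cantor set with a compatible metric $d\le1$, and $M(\CG)\ne\emptyset$. Let $\SP$ be the set of maps $\pi_B$, where $B$ is a compact open bisection. The homeomorphisms between two fixed clopen sets are complete for the metric
\[d(\phi,\psi)=\sup_xd(\phi x,\psi x)+\sup_yd(\phi^{-1}y,\psi^{-1}y).\]

We choose one map for each equidecomposable pair and modify it infinitely often. At each stage we fix most of the map inside a growing elementary subgroupoid, and remove short cycles from the rest. The limit maps need not belong to $\SP$, but they respect $\sim_\CG$.

\subsection{Modifying partial homeomorphisms}
\begin{lem}\label{lem:avoid}
Let $\phi:A\to B$ belong to $\SP$. Let $F\subset A\times B$ be a closed set whose horizontal and vertical slices have at most $q$ points. There are maps $A\to B$ in $\SP$, arbitrarily close to $\phi$, whose graphs miss $F$.
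\end{lem}
\begin{proof}
Partition $A$ into nonempty clopen sets $U$ such that $U$ and $\phi(U)$ have small diameter. The orbits of $\CG|_U$ are infinite. So $U$ is the unit space of an elementary subgroupoid with tiles of size at least $2q$.

For a tile $T$, form a bipartite graph on two copies of $T$ by joining $x$ to $y$ when $(x,\phi y)\notin F$. All degrees are at least $|T|/2$, so Hall's theorem gives a perfect matching. Since $F$ is closed, the same permutation of levels works for all nearby tiles. By compactness we obtain $\sigma:A\to A$ in $\SP$, preserving each $U$, such that the graph of $\phi\sigma$ misses $F$.
\end{proof}

The next lemma is a substitute for cancellation in the type semigroup.

\begin{lem}\label{lem:extend}
Let $\phi:A\to B$ and $\psi:A'\to B'$ belong to $\SP$, with $A'\subset A$ and $B'\subset B$. For any $\epsilon>0$, some map $A\to B$ in $\SP$ agrees with $\psi$ on a clopen set $C\subset A'$ with $\capa(A'\setminus C)<\epsilon$.
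\end{lem}
\begin{proof}
By Lemma \ref{lem:avoid}, applied to the graph of $\psi$, we may assume that $\theta=\phi^{-1}\psi$ has no fixed points. Partition $A'$ into finitely many clopen sets, each disjoint from its image under $\theta$. Going through them greedily gives a clopen $C\subset A'$ with
\[C\cap\theta C=\emptyset,\qquad A'\subset C\cup\theta C\cup\theta^{-1}C.\]
Thus $\mu(C)\ge\mu(A')/3$ for all $\mu\in M(\CG)$. Let $\sigma$ be the involution of $A$ which exchanges $C$ and $\theta C$ by $\theta^{\pm1}$ and fixes the other points. Then $\phi\sigma=\psi$ on $C$.

Keep these values, and repeat the argument with $\phi\sigma:A\setminus C\to B\setminus\psi C$ and $\psi|_{A'\setminus C}$. After $n$ rounds, the remaining part of $A'$ has capacity at most $(2/3)^n$.
\end{proof}

\begin{lem}\label{lem:balance}
Let $\CH$ be elementary with unit space $X$, let $A_j\sim_\CG B_j$ for $j\le p$, and let $\epsilon>0$. There are an elementary $\CH'\supset\CH$ and a clopen union $W$ of its tiles such that $\capa(X\setminus W)<\epsilon$ and
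\[|T\cap A_j|=|T\cap B_j|\quad\text{for all tiles }T\subset W\text{ and all }j.\]
\end{lem}
\begin{proof}
Let $D$ be a clopen transversal of $\CH$, and let $T_x$ be the tile of $x\in D$. Define a continuous $f:D\to\Z^p$ by $f_j(x)=|T_x\cap A_j|-|T_x\cap B_j|$. Then $\int_Df\,d\mu=0$ for all $\mu\in M(\CG)$.

Enumerate the elementary subgroupoids of $\CG|_D$ as $\CE_1,\CE_2,\dots$, and put $Y_0=D$. Obtain $Y_t$ from $Y_{t-1}$ by removing all tiles $T\subset Y_{t-1}$ of $\CE_t$ with $\sum_Tf=0$. Each $Y_t$ is clopen, and $\int_{Y_t}f\,d\mu=0$. The closed set $Y=\bigcap_tY_t$ therefore satisfies $\int_Yf\,d\mu=0$. It contains no nonempty finite subset of an orbit on which $f$ sums to zero, since any such set is a tile of some $\CE_t$.

Suppose $\mu(Y)>0$ for an ergodic $\mu$. Let $v_1,\dots,v_q$ be the values of $f$ for which $E_i=Y\cap f^{-1}(v_i)$ has positive measure. Then $\sum_i\mu(E_i)v_i=0$. Since the $v_i$ are integral, there are positive integers $n_i$ with $\sum_in_iv_i=0$. By ergodicity and recurrence, almost every orbit meets each $E_i$ in an infinite set. Choosing $n_i$ points of each $E_i$ in one such orbit gives a contradiction. So $Y$ is null.

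Choose $t$ with $\capa(Y_t)<\epsilon/\|\CH\|$. Let $\CF$ be the elementary subgroupoid on $D$ formed by the tiles removed up to time $t$ and the singletons of $Y_t$. Let $P\subset\CH$ be the section over $X$ with range $D$. Take $\CH'=P^{-1}\CF P$, and let $W$ be the $\CH$-saturation of $D\setminus Y_t$.
\end{proof}

Let $\CH$ be elementary with unit space $X$, and let $\phi_i:Z_i\to Z_i'$, $i\le n$, be homeomorphisms between clopen sets. Form a multigraph whose vertices are the tiles of $\CH$, with one edge from the tile of $z$ to the tile of $\phi_iz$ for each $i$ and each $z\in Z_i$. We call its girth the \emph{girth of $(\phi_i)$ over $\CH$}. Loops and double edges count as cycles.

\begin{lem}\label{lem:girth}
Fix $\CH$, the sets $Z_i,Z_i'$, and $k\in\N$. The tuples of girth greater than $k$ form an open set. Every tuple in $\SP$ can be approximated by tuples in $\SP$ of girth greater than $k$.
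\end{lem}
\begin{proof}
Let $\Omega=\bigsqcup_i(Z_i\sqcup Z_i')$ be the compact space of half-edges, with distinct summands at distance $1$. A tuple corresponds to the involution $\tau$ of $\Omega$ given by the maps $\phi_i^{\pm1}$. Let $Q\subset\Omega\times\Omega$ consist of the pairs of distinct half-edges at the same vertex. This set is symmetric and has slices of size at most $2n\|\CH\|$. It is closed because $\CH\setminus X$ is compact.

An \emph{$m$-cycle} of $\tau$ is a family $(e_j)_{j\in\Z/m}$ with $(\tau e_j,e_{j+1})\in Q$ for all $j$. Girth greater than $k$ means that there are no $m$-cycles with $m\le k$. By compactness, having no $m$-cycle that meets a given closed subset of $\Omega$ is an open condition on $\tau$. This proves the first assertion.

By induction, it suffices to treat a $\tau$ from $\SP$ with no cycles shorter than $m$, and to remove its $m$-cycles by an arbitrarily small perturbation. A shortest cycle traverses no edge twice. So in an $m$-cycle of $\tau$, the $2m$ half-edges $e_j,\tau e_j$ are distinct. By compactness, there are $\eta>0$ and an open neighborhood $O$ of $\tau$ such that each $\tau'\in O$ has no cycles shorter than $m$, and the $2m$ half-edges of any $m$-cycle of $\tau'$ are more than $\eta$ apart. We may take $O$ as small as we like.

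Partition each $Z_i$ into clopen sets of diameter less than $\eta$, and call all these sets $U_1,\dots,U_q$. Suppose $\tau'\in O$ comes from $\SP$ and has no $m$-cycle meeting $U_1\cup\dots\cup U_{l-1}$. Put $U=U_l$ and $U'=\tau'U$. Let $F$ be the set of $(e,f)\in U\times U'$ for which there are $e_1,\dots,e_{m-1}\in\Omega\setminus(U\cup U')$ with
\[(f,e_1),\ (\tau'e_1,e_2),\ \dots,\ (\tau'e_{m-1},e)\in Q.\]
For $m=1$ the condition is $(f,e)\in Q$. The set $F$ is closed and has slices of bounded size.

By Lemma \ref{lem:avoid}, we can change $\tau'$ on $U\cup U'$ to obtain $\tau''$, still from $\SP$, with $(e,\tau''e)\notin F$ for all $e\in U$. We make the change so small that $\tau''\in O$ and still no $m$-cycle meets $U_1\cup\dots\cup U_{l-1}$. Suppose $(e_j)$ is an $m$-cycle of $\tau''$ with $e_0\in U$. By the choice of $\eta$, none of its other half-edges lies in $U$. Hence $e_j\notin U\cup U'$ for $j\ne0$, and so $(e_0,\tau''e_0)\in F$, a contradiction.

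After $q$ steps, no $m$-cycle meets $\bigsqcup_iZ_i$. Every cycle or its reverse meets this set, so no $m$-cycle remains.
\end{proof}

\subsection{The construction}
\begin{thm}\label{thm:model}
There is a minimal principal second countable groupoid $\CG'$ on $X$ which is almost finite in measure and satisfies ${\sim_{\CG'}}={\sim_\CG}$.
\end{thm}
\begin{proof}
Enumerate all pairs of nonempty clopen sets $A_i\sim_\CG B_i$, $i\ge1$. We construct increasing elementary subgroupoids $\CH_n$ with unit space $X$ and numbers $\eta_n>0$. For $i\le n$ we also construct maps $\phi_{i,n}:A_i\to B_i$ in $\SP$ and clopen sets $Z_{i,n}\subset A_i$, decreasing in $n$. They will satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item $\capa(Z_{i,n})<1/n$, and on $A_i\setminus Z_{i,n}$ the map $\phi_{i,n}$ is induced by a compact open bisection in $\CH_n$.
\item $\phi_{i,n+1}=\phi_{i,n}$ outside $Z_{i,n}$, $d(\phi_{i,n+1},\phi_{i,n})<\eta_n/2$, and $\eta_{n+1}<\eta_n/2$.
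\item Every tuple of homeomorphisms $Z_{i,n}\to\phi_{i,n}(Z_{i,n})$, $i\le n$, within distance $\eta_n$ of the maps $\phi_{i,n}|_{Z_{i,n}}$ has girth greater than $n$ over $\CH_n$.
\end{enumerate}

Start with $\CH_0=X$ and $\eta_0=1$. Given stage $n$, put $Z_{n+1,n}=A_{n+1}$, and let $\phi_{n+1,n}:A_{n+1}\to B_{n+1}$ be any map in $\SP$. For $i\le n+1$, partition $Z_{i,n}$ into clopen sets $U$ such that $U$ and $\phi_{i,n}U$ have diameter less than $\eta_n/8$. Apply Lemma \ref{lem:balance} to $\CH_n$ and all the pairs $(U,\phi_{i,n}U)$. This gives $\CH_{n+1}$ and $W$ with $\capa(X\setminus W)<1/(2n+2)$.

For each pair, a compact open bisection in $\CH_{n+1}$ maps $U\cap W$ onto $(\phi_{i,n}U)\cap W$. By Lemma \ref{lem:extend}, we can replace $\phi_{i,n}|_U$ by a map in $\SP$ with the same range which is induced by this bisection on a clopen set $C_U\subset U\cap W$. The capacity of $(U\cap W)\setminus C_U$ can be made arbitrarily small. Put $Z_{i,n+1}=Z_{i,n}\setminus\bigcup_UC_U$. Then (a) holds at stage $n+1$, and the maps have moved by less than $\eta_n/4$.

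Next use Lemma \ref{lem:girth} to perturb the maps on the sets $Z_{i,n+1}$ by less than $\eta_n/4$, so that these restrictions have girth greater than $n+1$ over $\CH_{n+1}$. Call the resulting maps $\phi_{i,n+1}$. By the openness assertion of that lemma, some $\eta_{n+1}<\eta_n/2$ satisfies (c). This completes the induction.

By (b), $\phi_{i,n}$ converges to a homeomorphism $\phi_i:A_i\to B_i$. It agrees with $\phi_{i,n}$ outside $Z_{i,n}$, and $d(\phi_i,\phi_{i,n})\le\eta_n$. Let $\CG'$ be the groupoid of germs generated by the maps $\phi_i$ and the bisections of the $\CH_n$. It is ample and second countable. Since $\CH_n$ is principal, it embeds in $\CG'$ as a compact open subgroupoid.

\emph{$\CG'$ is principal.} Let $\gamma\in\CG'$ have $s(\gamma)=r(\gamma)$. For large $n$ we can write
\[\gamma=h_0g_1h_1\cdots g_kh_k,\qquad k\le n,\quad h_j\in\CH_n,\]
where each $g_j$ is a germ of some $\phi_i^{\pm1}$ with $i\le n$. Fix such an $n$ and take $k$ minimal. By (a), each $g_j^{\pm1}$ is then, for one choice of sign, a germ of some $\phi_i$ at a point of $Z_{i,n}$. So the $g_j$ trace a closed walk in the multigraph of $(\phi_i|_{Z_{i,n}})_{i\le n}$ over $\CH_n$.

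If the walk backtracks, then $g_j=g_{j+1}^{-1}$ for some $j$. In that case $h_j$ is a unit because $\CH_n$ is principal, contradicting the minimality of $k$. By (c), the girth exceeds $n$, so $k=0$. Thus $\gamma\in\CH_n$ is a unit. It follows that $(r,s):\CG'\to X\times X$ is a continuous injection, so $\CG'$ is also Hausdorff.

\emph{The equidecomposable sets are the same.} The maps $\phi_i$ show that $A\sim_\CG B$ implies $A\sim_{\CG'}B$. Conversely, let $C\subset A_i$ be clopen. Uniform convergence of the inverses gives $\phi_iC=\phi_{i,n}C$ for large $n$, so $\phi_iC\sim_\CG C$. The same holds for words in the generators. Every compact open bisection of $\CG'$ is a finite disjoint union of restrictions of such words. Hence ${\sim_{\CG'}}={\sim_\CG}$.

This relation determines the invariant measures and the type semigroup. It also determines minimality, which says that for each nonempty clopen $U$, every point has a clopen neighborhood equivalent to a subset of $U$.

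\emph{$\CG'$ is almost finite in measure.} Let $Z$ be the $\CG'$-saturation of $\bigcup_i\bigcap_nZ_{i,n}$. It is null by (a). Every arrow with source outside $Z$ is a product of germs lying in $\bigcup_n\CH_n$. So for a control set $K\subset\CG'$, the clopen sets $\partial_K\CH_n$ decrease to a subset of $Z$. Now apply (M2) and Lemma \ref{lem:afm}.
\end{proof}

\subsection{Failure of almost finiteness}
We need a starting groupoid without comparison. As in \cite{BP}, it comes from a refinement monoid. The realization step is that of Dobbertin \cite{Dob} and Wehrung \cite[Theorem 4.8.9]{Weh}. We include a short proof for the monoid that we use.

\begin{lem}\label{lem:seed}
There is a minimal second countable groupoid on the Cantor set with a unique invariant probability measure $\mu$, such that some clopen set has measure $2/5$ and no clopen set has measure $1/5$.
\end{lem}
\begin{proof}
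We first construct a countable submonoid $\Lambda\subset[0,\infty)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $2,3\in\Lambda$ and $1\notin\Lambda$.
\item If $a,b\in\Lambda$ and $a-b>1$, then $a-b\in\Lambda$.
\item If $a_1+a_2=b_1+b_2$ with nonzero terms in $\Lambda$, there are nonzero $c_{ij}\in\Lambda$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$.
\end{enumerate}
Start from $\{0,2,3,4,\dots\}$. Adjoining numbers greater than $1$ preserves (i). To solve an instance of (iii) for a countable monoid $\Lambda_0$ satisfying (i), choose $t$ outside the $\Q$-span of $\Lambda_0$ with $\max(0,b_1-a_2)<t<\min(a_1,b_1)$. Adjoin
\[c_{11}=t,\quad c_{12}=a_1-t,\quad c_{21}=b_1-t,\quad c_{22}=a_2-b_1+t.\]
Suppose $1=a+\sum n_{ij}c_{ij}$ with $a\in\Lambda_0$ and integers $n_{ij}\ge0$. The coefficient of $t$ vanishes, so $n_{11}+n_{22}=n_{12}+n_{21}$. The terms can therefore be arranged in pairs, each with sum one of $a_1,a_2,b_1,b_2$. This gives $1\in\Lambda_0$, a contradiction. So (i) is preserved, and countably many such enlargements give $\Lambda$.

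By (iii) and induction, any two finite sums in $\Lambda$ with the same value have a common refinement. Also, every nonzero element is a sum of two nonzero elements.

Next we build a sequence of finer and finer abstract finite partitions, with cells weighted by nonzero elements of $\Lambda$. Start from one cell of weight $5$. At each step, take a union $A$ of cells and a decomposition of its weight as $a+b$ in $\Lambda$. Use refinement to split the present cells in $A$ so that a union of new cells in $A$ has weight $a$. Arrange that every such task is eventually treated. The inverse limit is a Cantor set $X$ with a finitely additive, $\Lambda$-valued function $m$ on its clopen sets. It is positive on nonempty sets, and every decomposition of $m(A)$ in $\Lambda$ is realized by a clopen partition of $A$.

If $m(A)=m(B)$, a back-and-forth construction with this splitting property gives an $m$-preserving homeomorphism $A\to B$. Choose one for each such pair. They define a partial action of a countable free group with clopen domains. Let $\CG$ be its transformation groupoid. Then $A\sim_\CG B$ if and only if $m(A)=m(B)$, and $\mu=m/5$ is invariant.

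If $A$ is clopen and $n\,m(A)>5k+1$, then $n\,m(A)-5k\in\Lambda$ by (ii). By refinement, $k$ copies of $X$ can be cut into clopen pieces which $\CG$ moves disjointly into $n$ copies of $A$. Taking $k=1$ shows that $\CG$ is minimal. Letting $n\to\infty$ shows that $\nu(A)\ge\mu(A)$ for all $\nu\in M(\CG)$. Passing to complements gives $\nu=\mu$. The assertion about the values of $\mu$ follows from $5=2+3$ and (i).
\end{proof}

\begin{cor}\label{cor:notAF}
There is a minimal principal uniquely ergodic second countable groupoid on the Cantor set which satisfies conditions (1)--(4) of Theorem B, but does not have comparison and is not almost finite. For suitable $K$ and $\epsilon$, no $\CH$ as in (4) has $\HU=X$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:model} to the groupoid of Lemma \ref{lem:seed}. The resulting $\CG'$ has the same unique invariant measure $\mu$, and it satisfies (1)--(4) by Theorem \ref{thm:tiling}. Write $X=A\sqcup B$ with $A$ clopen and $\mu(A)=2/5$. If $A\sim_{\CG'}B'\subset B$, then $\mu(B\setminus B')=1/5$, which is impossible. Since $\mu(A)<\mu(B)$, comparison fails.

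By (M3), choose $K$ and $\epsilon$ so that every $(K,\epsilon)$-F{\o}lner set has fewer elements with range in $A$ than with range in $B$. Suppose $\CH$ is as in (4) with $\HU=X$. This includes the case of an elementary subgroupoid witnessing almost finiteness. Averaging over tiles gives $\nu(A)<\nu(B)$ for every $\CH$-invariant probability measure $\nu$.

Write $\CH$ as a directed union of elementary subgroupoids $\CH_\alpha$ with unit space $X$. Suppose each $\CH_\alpha$ has a tile $T$ with $|T\cap A|\ge|T\cap B|$. A cluster point of the uniform measures on these tiles is $\CH$-invariant and violates the last inequality. So all tiles of some $\CH_\alpha$ have fewer points in $A$ than in $B$. This makes $A$ equidecomposable with a subset of $B$, a contradiction.
\end{proof}

\begin{rmk}
By \cite{ET2} or \cite{LMW}, the groupoid of Corollary \ref{cor:notAF} is not topologically amenable. Nevertheless, by the proof of Theorem \ref{thm:model}, it coincides with an open AF subgroupoid outside an invariant null set. We do not know whether such an example can be compactly generated. Nor do we know whether the conditions of Theorem B always give Borel F{\o}lner tilings of the whole unit space inside a compact set of arrows.
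\end{rmk}

\begin{thebibliography}{99}
\bibitem{AFS} V. Alekseev and M. Finn-Sell, \emph{Non-amenable principal groupoids with weak containment}, arXiv:1606.07499.
\bibitem{BP} P. Boldrini and A. Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.
\bibitem{CJKMST} C. Conley, S. Jackson, D. Kerr, A. Marks, B. Seward and R. Tucker-Drob, \emph{F{\o}lner tilings for actions of amenable groups}, Math. Ann. 371 (2018), 663--683.
\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.
\bibitem{Dob} H. Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. 265 (1983), 473--487.
\bibitem{ET1} G. Elek and \'A. Tim\'ar, \emph{Uniform Borel amenability}, arXiv:2408.12565.
\bibitem{ET2} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.
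\bibitem{EN} G. A. Elliott and Z. Niu, \emph{Uniform measure equivalence relations, hyperfiniteness, and Cartan pairs}, arXiv:2611.40364.
\bibitem{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.
\bibitem{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020), 1--31.
\bibitem{LMW} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability}, arXiv:2610.08511.
\bibitem{Ma} X. Ma, \emph{Fiberwise amenability of ample \'etale groupoids}, arXiv:2110.11548.
\bibitem{MW} X. Ma and J. Wu, \emph{Fiberwise amenability of \'etale groupoids}, arXiv:2608.09796.
\bibitem{Matui} H. Matui, \emph{Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. Lond. Math. Soc. 104 (2012), 27--56.
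\bibitem{Weh} F. Wehrung, \emph{Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Math. 2188, Springer, 2017.
\bibitem{Willett} R. Willett, \emph{A non-amenable groupoid whose maximal and reduced $C^*$-algebras are the same}, arXiv:1504.05615.
\end{thebibliography}

\end{document}
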